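\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\coker}{coker}

\title{Legendrian links and the sharpness of the Khovanov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the Khovanov complexes of tangles to give a necessary and sufficient condition for Ng's bound on the Thurston--Bennequin number to be sharp. The group that decides sharpness can be any finitely generated abelian group, and deciding sharpness over a field is $\PSPACE$--complete. So Wu's spanning tree conditions cannot be refined to a criterion like Rutherford's unless $\mathsf{NP}=\PSPACE$. It also follows that Khovanov homology is $\PSPACE$--hard to compute for closed braids on a certain fixed number of strands.
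\end{abstract}
\maketitle

\section{Introduction}

In \cite{K1}, M Khovanov lifted the Jones polynomial of an oriented link $L$ to abelian groups $\mathcal H^{i,j}(L)$, with homological grading $i$ and quantum grading $j$. L Ng found that these groups constrain Legendrian links in the standard contact $\mathbb R^3$.

\begin{theorem}[Ng \cite{Ng1}]\label{Ng}
If $L$ is Legendrian, then $\mathcal H^{i,j}(L)=0$ whenever $j-i<tb(L)$.
\end{theorem}

Put
\[
N(L)=\bigoplus_{j-i=tb(L)}\mathcal H^{i,j}(L).
\]
We call $L$ \emph{sharp} if Ng's bound is attained, that is, if $N(L)\ne0$. By universal coefficients, the bound with coefficients in a field $\mathbb F$ is attained exactly when $N(L)\otimes\mathbb F\neq0$. We then call $L$ \emph{sharp over $\mathbb F$}.

H Wu studied sharpness through the spanning tree model \cite{CK,Weh}. His terminology is recalled in Section \ref{model}.

\begin{theorem}[Wu \cite{Wu}]\label{Wu}
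A connected front of a sharp link has a good spanning tree. If, for some $v$, the good $v$--spanning trees of a connected front outnumber its bad $(v+2)$--spanning trees, then the link is sharp.
\end{theorem}

Wu asked whether this can be refined to a necessary and sufficient condition \cite[Question 1.4]{Wu}. Ng \cite{Ng2} gave a further sufficient condition and also asked for a characterization. In this paper, we give one, and prove that it cannot be made much simpler.

\begin{theorem}\label{criterion}
For a Legendrian link $L$ with connected front $F$, the following are equivalent.

{\rm(i)} $L$ is sharp.

{\rm(ii)} For some prime $p$, there is a nonzero $\mathbb F_p$--valued function $f$ on the good spanning trees such that $\sum_T[T':T]f(T)=0$ for every bad spanning tree $T'$.

{\rm(iii)} The sweep of $F$ ends with a nonzero group.
\end{theorem}

Condition (ii) is a formal consequence of \cite{CK,Wu}. Condition (iii) is new. The sweep, given in Definition \ref{sweep}, reads the front from left to right and takes one cokernel at each crossing and each right cusp. It makes no reference to the Khovanov complex.

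Our main result shows how general these cokernels are. Let $\Gamma$ be a graph on the vertices $1,\dots,m$, partitioned into $k$ cliques, each of which is a nonempty interval. Let $I(\Gamma)$ be the simplicial complex of independent sets. It has dimension at most $k-1$, and we put $H(\Gamma)=\widetilde H^{k-1}(I(\Gamma);\zed)$. We say that $\Gamma$ has \emph{range} $\rho\geq1$ if adjacent vertices differ by at most $\rho$. The \emph{width} of a front is the largest number of strands met by a vertical line.

\begin{theorem}\label{realization}
From $\Gamma$ one can construct in polynomial time a front of a Legendrian knot $K$ with $N(K)\cong H(\Gamma)$. For graphs of a fixed range, these fronts have bounded width and $O(m)$ crossings and cusps.
\end{theorem}

\begin{corollary}\label{groups}
{\rm(i)} Every finitely generated abelian group is $N(K)$ for some Legendrian knot $K$.

{\rm(ii)} For every finite set of primes, some Legendrian knot is sharp over exactly the fields whose characteristic lies in that set.

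{\rm(iii)} A connected sum of two sharp knots need not be sharp.
\end{corollary}

Ng \cite{Ng1} observed that torsion can improve his bound. For comparison with (i), Mukherjee and Sch\"utz \cite{MS} realized $\zed/p^r$ in Khovanov homology for $p=3,5,7$ and all $r$.

\begin{theorem}\label{hardness}
For every field $\mathbb F$, deciding from a front whether a Legendrian knot is sharp over $\mathbb F$ is $\PSPACE$--complete. Deciding whether it is sharp is $\PSPACE$--hard. Both statements remain true for fronts whose width is at most a certain absolute constant.
\end{theorem}

The model for Wu's question was Rutherford's theorem \cite{Ruth} that the Kauffman bound is attained exactly when the front has a ruling. Rulings of two fronts combine to a ruling of their connected sum. By Corollary \ref{groups}(iii), sharpness is not equivalent to the existence of any structure that combines in this way. Theorem \ref{hardness} excludes more, and does so over every field too. If sharpness were equivalent to the existence of a spanning tree, or of any object of polynomial size, with a property checkable in polynomial time, then $\mathsf{NP}=\PSPACE$. A criterion comparing the numbers of such objects, as in Theorem \ref{Wu}, would give $\mathsf P^{\#\mathsf P}=\PSPACE$.

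The construction has a consequence outside contact geometry. Khovanov homology is $\#\mathsf P$--hard to compute, because the Jones polynomial is \cite{JVW}. Przytycki and Silvero \cite{PS} conjectured that it is computable in polynomial time for closed braids on any fixed number of strands. Kelom\"aki and Sch\"utz \cite{KS} proved this for three strands.

\begin{corollary}\label{braids}
There is an integer $b_0$ with the following properties.

{\rm(i)} Computing the Khovanov homology of closed $b_0$--braids is $\PSPACE$--hard, over $\zed$ and over every field.

{\rm(ii)} For every $n\geq2$, some closed $b_0$--braid with $O(n)$ crossings has an element of order $2^{2^n}-1$ in its Khovanov homology.
\end{corollary}

So the conjecture fails over every field unless $\mathsf P=\PSPACE$. Over $\zed$ it fails unconditionally, if the torsion coefficients are to be written in binary. The following points remain open.

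\begin{question}
Is sharpness over $\zed$ decidable in polynomial space? What is the least possible $b_0$?
\end{question}

\section{Spanning trees and tangle complexes}\label{model}

In this section, we fix notation and recall two models for Khovanov homology.

We number strands from the top and write a front, or a tangle cut from one by vertical lines, as a word read from left to right. The letters $l_i$, $r_i$ and $\sigma_i$ denote a left cusp, a right cusp and a crossing involving strands $i$ and $i+1$. The $A$--splicing deletes $\sigma_i$, and the $B$--splicing replaces it by $e_i=r_il_i$. We write $\simeq$ for Legendrian isotopy. Up to reflections, the Legendrian Reidemeister moves I and II are
\[
l_{i+1}\sigma_ir_{i+1}\simeq\text{(empty word)},\qquad l_{i+1}\sigma_i\sigma_{i+1}\simeq l_i,
\]
and move III is the braid relation. The left-right reflection of a word $X$ is $\overline X$.

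Let $w(F)$ be the writhe and $c(F)$ the number of right cusps, so that $tb=w-c$. A generator of the Khovanov complex is a complete splicing with circles labelled $\one$ or $\x$. Its \emph{level} is
\[
j-i-tb(F)=c(F)+\#\one-\#\x .
\]
The differential lowers the level by one, and $N(F)$ is the homology in level $0$.

Let $F$ be connected, with crossings ordered from left to right. A spanning tree $T$ of its Tait graph has a bidegree $(u(T),v(T))$, defined in \cite{Wu}, and is called a $v(T)$--spanning tree. By \cite{CK}, the Khovanov complex is homotopy equivalent to a complex with two generators for each $T$, in levels $u(T)+c(F)\pm1$. Its differential lowers the $v$--grading by two. Wu proved that $u(T)+c(F)-1\geq0$ \cite[Proposition 3.1]{Wu}. He calls $T$ \emph{good} if this number is $0$ and \emph{bad} if it is $1$. So the good and the bad trees are bases of levels $0$ and $1$. If $[T':T]$ denotes the coefficient of $T$ in the boundary of $T'$, then
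\begin{equation}\label{trees}
N(F)\cong\zed\{\text{good trees}\}\Big/\Big\langle\,\sum_T[T':T]\,T\ \Big|\ T'\text{ bad}\Big\rangle .
\end{equation}
Banerjee, Chakraborty and Das \cite{BCD} express the spanning tree differential as a signed count of paths.

Next we recall the complexes of tangles \cite{K2,BN1,BN2}. A \emph{half front} is a word that starts with no strands and ends with $2n$. A \emph{matching} is a crossingless matching of $2n$ points, drawn as a word in left cusps. The morphisms $a\to b$ between matchings have a basis given by the labellings of the circles of $a\overline b$. In cobordism terms, each circle bounds a disk, which is dotted if the label is $\x$. The degree of such a morphism $f$ is $|f|=n-\#\one+\#\x\geq0$. The basis morphisms of degree $0$ are the identities. Those of degree $1$ are the saddles between \emph{adjacent} matchings, that is, those for which $a\overline b$ has $n-1$ circles.

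A \emph{complex} is a sum $C=\bigoplus_aC_a\otimes a$ with differential $\sum_fd_f\otimes f$. Each $C_a$ is a free abelian group of finite rank, graded by a homological degree $h$ and a level. The map $d_f$ raises $h$ by one and the level by $|f|-1$. For a word $G$, we form $CG$ by gluing on the cube of splicings of $G$, replacing each closed circle by its two labels, and adding $c(G)+\#\one-\#\x$ to the level. Gluing respects homotopy equivalence. Starting from the empty matching, we get a complex $[X]$ for each half front $X$. Since Legendrian isotopy preserves $w-c$, it preserves $[X]$ up to homotopy equivalence and a shift of $h$.

Let $d_0\colon C_a\to C_a$ be the coefficient of the identity. It is a differential, and we put
\[
M(C)=\bigoplus_aM_a,\qquad M_a=\text{the homology of $(C_a,d_0)$ in level }0 .
\]
The coefficients of the saddles anticommute with $d_0$, so they induce maps $s_{ba}\colon M_a\to M_b$. Let $s$ be the sum of these maps. Isomorphisms of such objects are always understood to preserve the summands and $s$. A homotopy equivalence induces such an isomorphism through its components of degree $0$. We write $M(X)$ for $M([X])$. For a closed front, $M(F)=N(F)$.

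\section{Fronts and the group $N(L)$}

\begin{definition}\label{sweep}
The \emph{sweep} of a front starts with $M=\zed$ at the empty matching and $s=0$. At a letter with index $i$ it changes $(M,s)$ to $(M',s')$ as follows.

For $l_i$, only the indexing changes: $M_a$ is moved to $al_i$.

For the other letters, write $M=M^+\oplus M^-$, where $M^+$ is the sum over the matchings that contain the arc $(i,i+1)$. Denote the blocks of $s$ by
\[
s^\pm\colon M^\pm\to M^\pm,\qquad\lambda\colon M^-\to M^+,\qquad\mu\colon M^+\to M^- .
\]

For $r_i$, put $M'=\coker\lambda$ and $s'=s^+$, and delete the arc $(i,i+1)$ from each matching.

For $\sigma_i$, put
\[
M'=M^-\oplus\coker\mu,\qquad s'(y,[z])=(s^-y+\mu\lambda z,\ [y-s^-z]).
\]
The first summand keeps its matchings, and the class of $z\in M_b$ is placed at $be_i$.
\end{definition}

The last rule is consistent because, if $a$ contains $(i,i+1)$ and an adjacent matching $b$ does not, then $a=be_i$. It resembles the reflection functors of \cite{BGP}. That $s'$ is well defined is part of the next proposition, whose proof is Bar-Natan's scanning procedure \cite{BN2} restricted to the lowest level.

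Call a complex \emph{nonnegative} if it is homotopy equivalent to one with no generators of negative level.

\begin{proposition}\label{scan}
If $C$ is nonnegative and $G$ is a word, then $CG$ is nonnegative, and $M(CG)$ is obtained from $M(C)$ by the rules of the sweep. In particular, $[X]$ is nonnegative for every half front $X$.
\end{proposition}

\begin{proof}
We may assume that $G$ is one letter and that $C$ has no generators of negative level. Then $M(C)$ is the level $0$ part modulo $d_0$ of the level $1$ part. The letter $l_i$ is clear. Otherwise write $C=C^+\oplus C^-$ as above.

\medskip
{\bf Case (1)\quad $G=r_i$.} A circle appears exactly on $C^+$. So $Cr_i=C^+_\x\oplus C^-\oplus C^+_\one$, with levels raised by $0$, $1$ and $2$ respectively. A saddle from $C^-$ to $C^+$ now splits off the circle, and its component into $C^+_\x$ is an identity. Hence the new level $0$ part is that of $C^+$, and the new relations are the old ones together with the image of $\lambda$. Saddles within $C^+$ remain saddles.

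\medskip
{\bf Case (2)\quad $G=\sigma_i$.} The complex $C\sigma_i$ is the cone of the saddle map from $C$ to its $B$--splicing $C^-_B\oplus C^+_\x\oplus C^+_\one$, on which the differential has the opposite sign. The levels of these three terms are shifted by $0$, $-1$ and $1$. The component $C^+\to C^+_\x$ is the identity, and we cancel it by Gaussian elimination. What remains is $C^-\oplus C^-_B\oplus C^+_\one$, which has no negative levels.

Elimination subtracts from the differential the composites of a map into $C_\x^+$ with a map out of $C^+$. The maps $C^+\to C^-$ have positive degree, and $C^+\to C^+_\one$ has degree $2$. So $d_0$ receives no correction. Besides $\pm d_0$ on each summand, it has one component $C^+_\one\to C^-_B$, which merges a circle labelled $\one$ into an arc and induces $-\mu$. This gives the formula for $M'$.

The saddles in level $0$ are $s^-$ on $C^-$, $-s^-$ on $C^-_B$, and the cone map $C^-\to C^-_B$. The only correction of degree $1$ in level $0$ comes from $C^-_B\to C^+_\x\leftarrow C^+\to C^-$, and it equals $-\mu(-\lambda)=\mu\lambda$.
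\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
A finitely generated abelian group is nonzero exactly when it maps onto some $\mathbb F_p$. So (i) and (ii) are equivalent by \eqref{trees}. By Proposition \ref{scan}, the sweep ends with $N(F)$.
\end{proof}

We need two more properties of $N$.

\begin{lemma}\label{pairing}
For half fronts $X$ and $Y$ with $2n$ ends, $N(X\overline Y)$ is the quotient of $\bigoplus_aM(X)_a\otimes M(Y)_a$ by the elements
\[
s_{ba}y\otimes z+(-1)^{h(y)}y\otimes s_{ab}z,
\]
where $a$ and $b$ are adjacent, $y\in M(X)_a$ is homogeneous, and $z\in M(Y)_b$.
\end{lemma}

\begin{proof}
Replace $[X]$ and $[Y]$ by complexes $C$ and $C'$ with no negative levels. The glued complex is spanned by the tensors $y\otimes z\otimes\xi$, where $y\in C_a$, $z\in C'_b$ and $\xi$ labels $a\overline b$. Since $c(X\overline Y)=c(X)+c(Y)+n$, the level of this tensor is the sum of the levels of $y$ and $z$ and the number $n+\#\one(\xi)-\#\x(\xi)\geq0$. That number is $0$ exactly when $a=b$ and all labels are $\x$. It is $1$ exactly when $a$ and $b$ are adjacent and all labels are $\x$. So the differential from level $1$ to level $0$ imposes the images of $d_0$ in the two factors, and the stated relations.
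\end{proof}

Put $\hat e_i=l_{i+2}\sigma_{i+1}r_i$. As a smooth tangle, this is $\sigma_i^{-1}$.

\begin{lemma}\label{rotate}
Replacing a subword $e_i$ of a front $F$ by $\hat e_i$ does not change $N(F)$.
\end{lemma}

\begin{proof}
The new front has $c(F)$ right cusps. The $A$--splicing of its new crossing gives back $F$, and is a quotient complex. The $B$--splicing gives, as a smooth diagram, the front $F$ with $e_i$ deleted. That front has $c(F)-1$ right cusps. By Theorem \ref{Ng}, the corresponding subcomplex has no homology in levels $\leq0$. The long exact sequence finishes the proof.
\end{proof}

\section{Legendrian knots and independence complexes}

We will build a half front $X$ for which $M(X)$ has one generator for each face of $I(\Gamma)$. We start from a full simplex and impose the edges of $\Gamma$ one at a time. Then we close $X$ in a way that takes the top cohomology.

A \emph{slot} $\square_i$ is a box on strand $i$ with one left end and three right ends. It has four \emph{fillings}:
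\[
0=l_i,\qquad 1=l_{i+1},\qquad 0^*=l_i\sigma_{i+1},\qquad 1^*=l_{i+1}\sigma_i .
\]
As smooth diagrams, the $A$--splicing of $\epsilon^*$ is $\epsilon$, and the $B$--splicing is $1-\epsilon$. We also allow slots turned upside down, in which the names $0$ and $1$ are exchanged. A \emph{template} $\tau$ is a half front made of left cusps and of slots, the slots being numbered $1,\dots,m$ in any order. We write $\tau(y)$ for the result of a choice $y$ of fillings. For $S\subset\{1,\dots,m\}$, let $\tau(S)$ be the matching that has $1$ in the slots of $S$ and $0$ in the others. Let $\tau(S^*)$ be the half front with $1^*$ and $0^*$ instead.

The diagram $\tau(S)\overline{\tau(S')}$ has $n-|S\triangle S'|$ circles. Indeed, working outward from the middle, each letter contributes a circle, except that a slot filled in two different ways contributes a zigzag. So the matchings $\tau(S)$ are distinct, and they are adjacent as the vertices of a cube are. We call them the \emph{cube} of $\tau$.

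Let $\Lambda$ be the exterior algebra over $\zed$ on $s_1,\dots,s_m$. The complex $[\tau(S^*)]$ has one generator of level $0$ at each vertex of the cube. Its differential consists of the saddles leading away from $S$, with anticommuting signs. So $M(\tau(S^*))$ is a free $\Lambda$--module with one generator at $S$, where $s_v$ changes slot $v$.

For a simplicial complex $\Delta$ on $\{1,\dots,m\}$, including the empty face, let $C(\tau,\Delta)$ be the quotient of $[\tau(\emptyset^*)]$ by the generators with $S\notin\Delta$. Then $M(C(\tau,\Delta))$ is the quotient $\Lambda[\Delta]$ of $\Lambda$ by the monomials of nonfaces. We say that $X$ \emph{carries $\Delta$ on $\tau$} if $M(X)\cong M(C(\tau,\Delta))$.

For any half front $X$ with as many ends as $\tau$, let $M^\tau(X)$ be the quotient of $M(X)$ by the summands outside the cube and all their images under composites of the $s_{ba}$.

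\begin{lemma}\label{probe}
Let $R=M^\tau(X)$, with summands $R_S$ and induced maps $s_v\colon R_S\to R_{S\triangle\{v\}}$. Then $R$ is a $\Lambda$--module, and
\[
N(X\overline{\tau(S^*)})\cong R_S,\qquad N(X\overline{\tau(S)})\cong R_S\Big/\sum_vs_vR_{S\triangle\{v\}} .
\]
If these groups are, for all $S$, isomorphic to the corresponding groups for $\Lambda[\Delta]$, then $R\cong\Lambda[\Delta]$.
\end{lemma}

\begin{proof}
Consider the degree $2$ part of $d^2=0$ between two vertices of the cube. The terms containing $d_0$ vanish in homology, and the paths leaving the cube vanish in $R$. Between $S$ and $S\triangle\{u,v\}$, both remaining composites are the unique basis morphism of degree $2$. Hence $s_us_v=-s_vs_u$.

From $S$ to itself, we get $\sum_vs_v^2\otimes(\x_{\alpha_v}+\x_{\beta_v})=0$. Here $\x_\alpha$ is a dot on the arc $\alpha$, $\beta_v$ is the arc born in slot $v$, and $\alpha_v$ is the older arc that runs through this slot. Ordering the arcs by birth shows that the elements $\x_{\alpha_v}+\x_{\beta_v}$ are part of a $\zed$--basis. Hence $s_v^2=0$.

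Apply Lemma \ref{pairing} with $Y=\tau(S^*)$ or $Y=\tau(S)$. As $M(Y)$ vanishes outside the cube, the relations allow us to replace $M(X)$ by $R$. The formula $y\cdot s_v=-(-1)^{h(y)}s_vy$ makes $R$ a right $\Lambda$--module. Then $N(X\overline Y)$ is the summand of $R\otimes_\Lambda M(Y)$ in which both factors lie at the same vertex. Since $M(Y)$ is $\Lambda$ or $\zed$, generated at $S$, the two formulas follow.

Under the last hypothesis, $R/\sum_v s_vR$ is concentrated at $\emptyset$. The ideal $(s_1,\dots,s_m)$ is nilpotent, so $R$ is generated by $R_\emptyset\cong\zed$. We get a surjection $\Lambda\to R$. At $S$ it is a surjection $\zed\to\zed$ if $S\in\Delta$, and it is zero otherwise.
\end{proof}

A \emph{wire} is the template $\omega=l_1\square_1$. Its cube consists of both matchings of four points. Let $\Omega$ be a stack of $m$ wires, numbered from the top.

\begin{lemma}\label{transport}
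For every template $\tau$ there is a word $G_\tau$, of polynomial length, with $\Omega(y)G_\tau\simeq\tau(y)$ for all fillings $y$. For any word with this property, if $X$ carries $\Delta$ on $\Omega$, then $XG_\tau$ carries $\Delta$ on $\tau$.
\end{lemma}

\begin{proof}
A wire lying just below strand $i$ can be turned into a slot on that strand:
\[
l_{i+1}\square_{i+1}\cdot\sigma_i\sigma_{i+1}\sigma_{i+2}r_{i+3}\ \simeq\ l_{i+1}\sigma_ir_{i+1}\square_i\ \simeq\ \square_i .
\]
The first isotopy slides the slot across a strand by moves II and III, and the second is move I. For a slot that is upside down, turn this picture upside down. This is legitimate because each filled wire is isotopic to its upside-down image. The only case that is not evident is $l_1l_2\sigma_1\simeq l_1l_3\sigma_2\sigma_1\sigma_3\simeq l_1l_2\sigma_3$.

Now draw $\tau$ letter by letter above the unused wires. At slot $v$, lead the four strands of wire $v$ across the intervening strands to the required height, and convert the wire as above. A filled wire can be pushed to the right through these extra crossings by moves II and III. This gives $G_\tau$.

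For the second claim, Proposition \ref{scan} allows us to replace $[X]$ by $C(\Omega,\Delta)$. The complex $C(\Omega,\Delta)G_\tau$ is a quotient of $[\Omega(\emptyset^*)G_\tau]$, which is homotopy equivalent to $[\tau(\emptyset^*)]$. The quotient and the kernel are filtered with pieces $[\Omega(S)G_\tau]$, for $S\in\Delta$ and $S\notin\Delta$ respectively. Each piece is homotopy equivalent to the single matching $\tau(S)$ in level $0$, and these matchings are distinct. By the long exact sequence for $d_0$, passing to the quotient kills exactly the summands of $M(\tau(\emptyset^*))$ with $S\notin\Delta$.
\end{proof}

To return from a template to wires, we use four parallel copies of a zigzag. This is a Legendrian satellite construction \cite{NT}, and its effect is similar to that of the infinite twist in \cite{Roz}. Let $U$ be the half front made of four vertical translates of a left cusp. Its ends $1,\dots,4$ are the upper branches, and end $t$ is joined to end $t+4$. Given four consecutive strands, insert $U$ just below them and close the top eight of these twelve strands by $\overline U$. Call the resulting tangle $Z$. A group of four ends is \emph{closed} in a matching if these ends are matched among themselves.

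\begin{lemma}\label{zigzag}
{\rm(i)} $Z\,\overline{\omega(y)}\simeq\overline{\omega(y)}$ for each filling $y$.

{\rm(ii)} For every half front $X$, $M(XZ)_a=0$ unless the four right ends of $Z$ are closed in $a$.
\end{lemma}

\begin{proof}
(i) A crossing attached to the ends $t+4$ and $t+5$ of $U$ slides round the bend and becomes a crossing of the ends $t$ and $t+1$. A right cusp slides likewise, retracting its two copies, and becomes a left cusp. When there are only two copies, these statements are
\[
l_1l_3\sigma_2\cdot\sigma_3\simeq l_1l_2\simeq l_1l_3\sigma_2\cdot\sigma_1,\qquad l_1l_3\sigma_2\cdot r_3\simeq l_1 .
\]
In general, draw the two copies involved much closer to each other than to the rest, and pass the rest by moves II and III. So closing the lower ends of $U$ by $\overline{\omega(y)}$ gives $\omega(y)$. By reflection, attaching $\omega(y)$ to the lower ends of $\overline U$ gives $\overline{\omega(y)}$.

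(ii) Replace $[X]$ and both copies of $[U]$ by complexes with no negative levels. A generator of the glued complex comes from matchings $a'$, $b$ and $b'$ for $X$, $U$ and $\overline U$. Since $c(Z)=4$, its level is at least $4$ minus the number of circles formed. Each circle uses at least one of the four arcs of $b'$. So in level $0$ each arc of $b'$ closes up with a single arc of $a'$ or $b$. Then the upper four ends of $b$ are closed, and hence so are the lower four.
\end{proof}

\begin{proposition}\label{edge}
For $u<v$ there is a word $E_{uv}$, touching only the wires $u,\dots,v$ and of length polynomial in $v-u$, with the following property. If $X$ carries $\Delta$ on $\Omega$, then $XE_{uv}$ carries
\[
\Delta'=\{S\in\Delta\mid\{u,v\}\not\subset S\}
\]
on $\Omega$.
\end{proposition}

\begin{proof}
Let $\theta=l_1\square_2\square_3$, with slots numbered $u$ and $v$. Its cube is
\begin{align*}
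\theta(\emptyset)&=(16)(25)(34),&\theta(\{u\})&=(12)(34)(56),\\
\theta(\{v\})&=(16)(23)(45),&\theta(\{u,v\})&=(12)(36)(45).
\end{align*}
Turning $\theta$ upside down fixes the first three matchings and changes the fourth. Let $\tau$ be $\Omega$ with wire $v$ removed and wire $u$ replaced by $\theta$. Let $\tau'$ be the same with $\theta$ upside down. Choose $G_\tau$ and $G_{\tau'}$ by applying Lemma \ref{transport} to the wires $u,\dots,v$ only. With $Z_t$ denoting $Z$ on wire $t$, put
\[
E_{uv}=G_\tau\,\overline{G_{\tau'}}\,Z_uZ_{u+1}\cdots Z_v .
\]

The half front $XG_\tau$ carries $\Delta$ on $\tau$. The matching $\tau(S)$ lies outside the cube of $\tau'$ if $\{u,v\}\subset S$, and equals $\tau'(S)$ otherwise. So $M^{\tau'}(XG_\tau)\cong\Lambda[\Delta']$. By Lemmas \ref{zigzag}(i) and \ref{transport},
\[
XE_{uv}\,\overline{\Omega(y)}\simeq XG_\tau\,\overline{\tau'(y)}
\]
for all fillings $y$. Lemma \ref{probe} now gives $M^\Omega(XE_{uv})\cong\Lambda[\Delta']$.

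It remains to see that $M(XE_{uv})$ vanishes outside the cube of $\Omega$. By the rules of the sweep, if a wire is closed in every matching with a nonzero summand, it stays so under letters that do not touch it. This applies to the wires outside $u,\dots,v$ from the start. By Lemma \ref{zigzag}(ii), it applies to each other wire $t$ after $Z_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
The half front $\Omega(\emptyset^*)$ carries the full simplex on $\Omega$. Append $E_{uv}$ for every edge $u<v$ of $\Gamma$, in order of increasing $v$. The result $X$ carries $\Delta=I(\Gamma)$ on $\Omega$.

To a clique with $q$ vertices, assign the template $\kappa_q=l_1\square_1\square_3\cdots\square_{2q-1}$. Then $\kappa_q(\emptyset)=(12)(34)\cdots(2q+1,2q+2)$. The matching $\kappa_q(\{j\})$ has the nested arcs $(2j-1,2q+2)$ and $(2j,2q+1)$, and otherwise agrees with $\kappa_q(\emptyset)$. So $e_{2q+1}$ turns $\kappa_q(\{j\})$ into $\kappa_q(\emptyset)$, and it turns $\kappa_q(\emptyset)$ into itself together with a circle.

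Let $\kappa$ be the stack of these templates for the $k$ cliques. Let $W$ consist of one crossing on the bottom two strands of each of them. Put
\[
F=X\,G_\kappa\,W\,\overline{\kappa(\emptyset^*)},\qquad C=C(\kappa,\Delta)W .
\]
By Lemma \ref{transport} and Proposition \ref{scan}, $M(XG_\kappa W)\cong M(C)$. A face of $\Delta$ meets each clique at most once, so all matchings of $C$ lie in the cube of $\kappa$. By Lemma \ref{probe}, $N(F)$ is the level $0$ homology of $(C_{\kappa(\emptyset)},d_0)$.

A generator of $C_{\kappa(\emptyset)}$ consists of a face $S\in\Delta$ and, for each clique, one of the following:

(a) $S$ misses the clique, and the crossing is $A$--spliced;

(b) $S$ misses the clique, the crossing is $B$--spliced, and the circle is labelled $\x$;

(c) as in (b), with the label $\one$;

(d) $S$ meets the clique, and the crossing is $B$--spliced.

\noindent These contribute $0$, $-1$, $1$ and $0$ to the level. The only identity components of the differential change (a) to (b), or change (c) to (d) by adding a vertex to $S$. So the complex splits according to the set of cliques of type (a) or (b). If that set is nonempty, the summand is the cone of an isomorphism. If it is empty, the summand has one generator for each $S\in\Delta$, in level $k-|S|$, and $d_0$ is the simplicial coboundary up to an overall sign. Hence $N(F)\cong H(\Gamma)$.

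Let $\Gamma$ have range $\rho$. By a planar isotopy, we create wire $v$ just before the words $E_{uv}$ with $u<v$. We close off a clique with last vertex $t$ just after the words $E_{u,t+\rho}$, or at the end if $t+\rho>m$. At most $2\rho+1$ wires are then present at any time. For fixed $\rho$, the width is bounded and the length is $O(m)$.

Finally, we make the link a knot. No vertical line separates $F$. So if there are several components, then somewhere between two letters of $F$ there are strands $i$ and $i+1$ on different components. Insert there the word $l_{i+1}\sigma_i\,e_{i+1}\,\sigma_{i+2}r_{i+1}$, which amounts to two moves I, and replace its $e_{i+1}$ by $\hat e_{i+1}$. This joins the two components and preserves $N$, by Lemma \ref{rotate}. Repeat until one component is left. All insertions can be made side by side between letters of the original $F$, so the width grows by at most $4$.
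\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Any finitely generated abelian group is $H^2$ of a finite $2$--dimensional simplicial complex. Let $\Gamma$ have the nonempty faces as vertices, two of them being adjacent if neither contains the other. The faces of each dimension form a clique, and $I(\Gamma)$ is the barycentric subdivision. This proves (i). For (ii), take the cyclic group whose order is the product of the given primes. Lemma \ref{pairing} with $n=1$ gives $N(K\#K')\cong N(K)\otimes N(K')$, so $\zed/2$ and $\zed/3$ prove (iii).
\end{proof}

\section{The complexity of sharpness}

Rudolph \cite{Rud} proved that deciding whether a given homology group of a clique complex vanishes is $\PSPACE$--complete. We need degree $k-1$ and bounded range, so we give a separate reduction. It uses the familiar device of treating the steps of a deterministic machine as undirected edges \cite{LP}.

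Give $\zed^2$ the basis $\ket0,\ket1$, and put $\ket*=\ket1-\ket0$. Then $(\zed^2)^{\otimes k}$ has a basis of binary strings $\ket z$. A \emph{pattern} $\phi$ assigns $0$, $1$ or $*$ to each of two or more positions. To \emph{impose} $\phi$ is to set to zero all pure tensors that have the factor $\ket{\phi(t)}$ at each of these positions $t$. A pattern without $*$ kills the strings that match it. A pattern with one $*$ identifies two strings that differ only there and match it elsewhere.

A \emph{rule} $\alpha\leftrightarrow\beta$ is a pair of binary strings on the same interval, called its window. To impose it is to identify any two strings that read $\alpha$ and $\beta$ in the window and agree outside it. A set of patterns and rules is \emph{local} if each of them lies in an interval of length at most a fixed constant.

\begin{lemma}\label{local}
The quotient of $(\zed^2)^{\otimes k}$ by a local set of patterns and rules is $H(\Gamma)$ for a graph $\Gamma$ of bounded range with $O(k)$ vertices, which can be found in polynomial time.
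\end{lemma}

\begin{proof}
We first eliminate the rules. For each rule $\alpha\leftrightarrow\beta$, insert next to its window a new position, called its flag. Two distinct flags \emph{conflict} if their windows meet. Impose the following patterns:

(1) two conflicting flags are $1$;

(2) a flag is $*$, its window reads $\alpha$ or $\beta$, and all conflicting flags are $0$;

(3) a flag is $1$, and one position of its window is $*$;

(4) an old pattern, with $0$ at every flag whose window meets it.

\noindent These patterns are local. Setting all flags to $0$ defines a map from the old quotient to the new one, since (2), (3) and (2) in turn carry out any rule. It is onto, by (1), (2) and (3). For its inverse, send a string to zero if two conflicting flags are $1$. Otherwise write $\alpha$ in each window whose flag is $1$, and forget the flags. This respects (1)--(4).

Now suppose there are only patterns, each of diameter at most $\rho$. Let $J$ be the join of $k$ copies of $\{0,1,*\}$, with vertices colored by position. Sending the three vertices to $\ket0$, $-\ket1$ and $\ket*$ identifies $\widetilde H^{k-1}(J)=(\zed^3/(1,1,1))^{\otimes k}$ with $(\zed^2)^{\otimes k}$. A pattern is a face of $J$, and imposing it kills the classes of the facets that contain it.

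The complex $J$ is the clique complex of its $1$--skeleton. Bisecting an edge $uv$ preserves this property, the new vertex being joined to $u$, $v$ and their common neighbors. Two bisections turn $uv$ into a path $u,v',u',v$. The coloring remains proper if $u'$ and $v'$ get the colors of $u$ and $v$.

For each pattern $\phi$ in turn, choose a simplex of the current subdivision whose interior lies in the interior of $\phi$. Trisect an edge $uv$ of it, and replace its vertices $u,v$ by the single vertex $u'$. Repeating this gives a vertex $z_\phi$ in the interior of $\phi$. When all patterns have been treated, delete all the $z_\phi$. The result is $I(\Gamma)$, where $\Gamma$ is the complement of its $1$--skeleton and the cliques are the color classes. In top cohomology, a facet of the subdivision has the same class, up to sign, as the facet of $J$ containing it. So deleting $z_\phi$ imposes exactly $\phi$, and $H(\Gamma)$ is the required group.

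Each color has boundedly many vertices. To bound the range, let $P(y)$ be the set of colors of the smallest face of $J$ containing the vertex $y$. It contains the color of $y$ and has diameter at most $\rho$. If $y$ and $z$ are not joined, then $P(y)$ and $P(z)$ are at distance at most $\rho$. This holds in $J$ and survives each bisection of an edge $uv$: the vertices $u$ and $v$ lie in one pattern, and the new vertex has the set $P(u)\cup P(v)$. So the colors of vertices adjacent in $\Gamma$ differ by at most $3\rho$. Number the vertices in order of color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardness}]
For the upper bound, we may take $\mathbb F$ to be a prime field. The dimension of $N(F)\otimes\mathbb F$ is determined by the sizes and ranks of two matrices of exponential size, whose entries are computable in polynomial time. Rank is in $\mathsf{NC}^2$ \cite{Mul}, and so is computable in space polylogarithmic in the size of the matrix. Hence the problem is in $\PSPACE$.

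For hardness, fix a deterministic one-tape machine that decides a $\PSPACE$--complete language. Given an input, let it work on a tape of polynomial length $n$. We may assume that it accepts or rejects starting from \emph{every} configuration. To arrange this, simulate the original machine by a head that travels from end to end. On each round trip it updates one track by the local rule of that machine, and decrements an $n$--digit counter, in a large fixed base, on a second track. When it finds the counter at zero, it reads the verdict from the first cell.

We make two changes, allowing transitions to depend on the position of the head. First, instead of rejecting, the head travels from end to end forever, erasing the tape. Second, we add a state $?$ that is never entered from another state. In this state the head is stuck if its cell differs from the same cell of the initial tape. Otherwise it moves left or, on the first cell, passes to the initial state.

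Encode each cell by a fixed number of bits. These record its content and either the state of the head or the side on which the head lies. Local patterns kill all strings that do not encode configurations. The transitions are local rules, and they never relate such a string to a configuration. By further local patterns, kill the accepting configurations, the stuck ones, and those with the head in state $?$ on the last cell.

The quotient is free abelian on those components of the undirected transition graph that contain no killed configuration. By determinism, each component contains exactly one terminal configuration or cycle. All terminal configurations are killed, and the only cycle is the erasing cycle on the blank tape. A killed configuration that leads to this cycle must have state $?$ on the last cell. It must also carry the initial tape, since otherwise it gets stuck. So the component of the cycle is killed exactly when the input is rejected.

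Thus the quotient is $\zed$ if the input is accepted, and $0$ otherwise. Lemma \ref{local} and Theorem \ref{realization} turn it, in polynomial time, into $N(K)$ for a knot $K$ with a front of bounded width. This proves hardness for all coefficients at once.
\end{proof}

\begin{proof}[Proof of Corollary \ref{braids}]
Let $F$ be a front of width at most $2b$. We first construct a closed $2b$--braid whose Khovanov homology is $N(F)$ on a computable line $j-i=\text{const}$ and vanishes below that line. For fixed $b$, its length will be linear in that of $F$.

Start with $b$ left cusps, one above another, and keep these pairs of strands at the bottom as a reserve. Copy $F$ letter by letter. For $l_i$, raise a pair from the reserve to the required height. For $r_i$, write $e_i$ and lower the new pair to the reserve. At the end, close the reserve by right cusps. By move II, the result is the split union of $F$ and $b$ unknots with $tb=-1$, so it has the same group $N$. Replace every $e_i$ by $\hat e_i$. By Lemma \ref{rotate}, we get a front $F'$ with $N(F')\cong N(F)$, whose diagram is the plat closure of a $2b$--braid $\beta$.

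Let $p=2b+2$, and let $D$ be the braid closure of $\beta\,\sigma_1^{-p}\sigma_3^{-p}\cdots\sigma_{2b-1}^{-p}$. Grade its complex by $\delta=\#\one-\#\x=j-i-w(D)$, and put $\delta_0=-c(F')-b(p-1)$. Filter the complex by the position of the first $A$--spliced crossing in each of the $b$ twists. The $A$--splicing of $\sigma_i^{-1}$ is $e_i$. So the later crossings of that twist become positive kinks, each of which shifts the homology down by one in $\delta$.

If every twist has an $A$--spliced crossing, the piece is the diagram of $F'$ with kinks added. Exactly one such piece has $b(p-1)$ kinks. Its homology is $N(F)$ in degree $\delta_0$ and vanishes below. The others have fewer kinks, and so have no homology in degrees $\leq\delta_0$. Every remaining piece is obtained by adding at most $(b-1)(p-1)$ kinks to a front with at most $c(F')+2b$ right cusps. By Theorem \ref{Ng}, it has no homology below
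\[
-c(F')-2b-(b-1)(p-1)=\delta_0+1 .
\]
So $D$ is as required. Part (i) now follows from Theorem \ref{hardness} and universal coefficients.

For (ii), take a head that travels back and forth over $n$ binary cells and subtracts $1$ modulo $2^n$ on each round trip. Encode it as above, killing the strings that are not configurations. Every configuration leads to a single cycle, which consists of $2^n$ round trips. For the first step $z\to z'$ of each round trip, replace the relation $\ket z=\ket{z'}$ by $\ket z=2\ket{z'}$. The quotient becomes $\zed/(2^{2^n}-1)$.

To express this by patterns and rules, prefix two positions. Kill the strings in which they read $11$, and those in which they differ from $00$ when the head is not starting a round trip. Require $00$ in all ordinary rules that involve the first cell. For a first step, impose the pattern ${*}{*}z$ and the rules $01z\leftrightarrow00z'$ and $10z\leftrightarrow00z'$, where only the first two cells of $z$ and $z'$ are specified. These say that $\ket{00z}=\ket{01z}+\ket{10z}=2\ket{00z'}$. Now apply Lemma \ref{local}, Theorem \ref{realization} and the construction of $D$. Any even $b_0$ that bounds the widths in both parts will do.
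\end{proof}

\end{document}
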